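\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Close}{\textsc{Close}}
\newcommand{\Sweep}{\textsc{Sweep}}
\newcommand{\Vote}{\textsc{Vote}}

\begin{document}
\title{Rabin Games Beyond Colourful Universal Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a zero-error randomised algorithm for Rabin and Streett games with $n$ vertices and $k$ colours whose expected running time is $k!\cdot(nk)^{O(1)}$. The best previous bound, for games with $m$ edges, is $\Ot\bigl(mn\,k!\binom{\lceil\log n\rceil+k}{k}\bigr)$. Its binomial factor is not polynomial in $n$ and $k$, and colourful universal trees cannot avoid such a factor. Saving any superpolynomial function of $k$ over our bound would give a superpolynomial saving over exhaustive search for circuit satisfiability. We also give a deterministic algorithm, using near-linear space, that replaces the factor $mn$ of the previous bound by $n^2$.

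The first algorithm uses universal trees only on small random sets of orders of the colours, and finds the few orders that matter by reweighting. The second is a lifting algorithm that skips parts of the universal tree when they become overcrowded.
\end{abstract}

\section{Introduction}

In a \emph{Rabin game}, two players, Controller and Environment, move a token forever along the edges of a finite graph. Each of $k$ colours is good at some vertices and bad at some vertices. Controller wants a colour that is good infinitely often and bad only finitely often. This condition comes from Rabin's work on tree automata~\cite{Rab69}, and its complement, the Streett condition, expresses strong fairness. Both arise in the synthesis of reactive systems~\cite{PR89}.

Deciding the winner is NP-complete~\cite{EJ99}, so the central question has been the dependence of the running time on $k$. For $n$ vertices and $m$ edges, the early algorithms took time $(nk)^{O(k)}$~\cite{EJ99,PR89}, and Piterman and Pnueli~\cite{PP06} reached $O(mn^{k+1}k\,k!)$. Calude et al.~\cite{CJKLS22} removed $k$ from the exponent of $n$. Majumdar, Sa\u{g}lam, and Thejaswini~\cite{MST24} then combined the measures of Klarlund and Kozen~\cite{KK91} with the universal trees of Jurdzi\'nski and Lazi\'c~\cite{JL17}. Their algorithm uses $O(nk\log k\log n)$ space and runs in time
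\begin{equation}\label{eq:old}
\Ot\left(mn\,k!\binom{\lceil\log n\rceil+k}{k}\right),
\end{equation}
which they summarise as $\Ot(mn(k!)^{1+o(1)})$. Throughout, $\Ot$ hides factors polynomial in $k$ and $\log n$.

The binomial factor is polynomial when $k=O(\log n)$, but for $k=\sqrt n$ it is $n^{\Theta(\log n)}$. It is inherent in the method: every colourful universal tree has size at least $k!\binom{\lfloor\log n\rfloor+k-1}{k-1}$~\cite{MST24}.

Later work has left~\eqref{eq:old} in place. Hausmann, Jurdzi\'nski, and Piterman~\cite{HJP26} match it while also computing strategies for the Streett player. Other recent algorithms avoid the factorial at a cost exponential in $n$~\cite{LKX25,DV26}. Parity games have now been shown to be solvable in polynomial time, by work of OpenAI and of Hajiaghayi and Mittal; Comin~\cite{Com26} gives an account, and a bound of $O(m+n^{40}(d+1))$ for $d$ priorities. However, the parity game that encodes a Rabin game has about $n\,k!$ vertices, so this route gives a large power of $k!$.

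The known lower bounds exclude time $2^{o(k\log k)}n^{O(1)}$ under the Exponential Time Hypothesis~\cite{CJKLS22,CPPST24}. Refutations of that hypothesis have recently been announced. They are not known to give subexponential algorithms for formulas of unbounded clause width~\cite{KPSXZ26}, let alone for circuits.

\paragraph{Our Contribution.}
We remove the binomial factor. Our main result, Theorem~\ref{thm:main}, is an algorithm that never errs and solves Rabin games in expected time $k!\cdot(nk)^{O(1)}$. It does not rely on the polynomial-time algorithms for parity games. Theorem~\ref{thm:lower} shows that Rabin games with $k$ colours encode the satisfiability of arbitrary circuits with $\lfloor\log k!\rfloor$ inputs. Hence our bound is optimal up to polynomial factors, unless exhaustive search for circuits can be beaten by a superpolynomial factor.

The algorithm starts from the fact that Controller needs at most $n$ of the $k!$ orders in which colours can be nested. Clarkson's reweighting method~\cite{Cla95} therefore reduces the game to an approximate problem, in which we may discard a set of orders of small weight. Our main technical contribution solves this problem in one sweep down the tree of orders. The decisions at each node are taken by solving the game on random subtrees. These grow by a factor $O(\log n)$ per level, whereas the whole tree grows by the number of unused colours. This gap pays for the universal trees.

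The main algorithm needs exponential space and its polynomial has high degree. Our second contribution, Theorem~\ref{thm:quadratic}, has neither drawback. It is a deterministic algorithm that uses $\Ot(m)$ space and improves $mn$ to $n^2$ in~\eqref{eq:old}. In particular, it solves parity games with any fixed number of priorities in time $\Ot(n^2)$. Quadratic time was known for B\"uchi games~\cite{CH14}, while for three priorities the best bounds we know of were $O(mn)$ and $O(n^{5/2})$~\cite{CHL17}.

\section{Preliminaries}

Logarithms are binary. We fix $\ell=\lceil\log(2n+1)\rceil$, so that $2n<2^\ell=O(n)$.

\paragraph*{Rabin Games.}
The arena is a directed graph $(V,E)$ without sinks or parallel edges, whose vertices are divided between Controller and Environment. Each colour $c\in\{1,\dots,k\}$ has a \emph{good} set $G_c\subseteq V$ and a \emph{bad} set $B_c\subseteq V$. (In~\cite{MST24}, $k$ also counts a root colour; $\Ot$ absorbs the difference.) A colour $c$ \emph{wins} an infinite path if the path visits $G_c$ infinitely often and $B_c$ finitely often. Controller wins a play if some colour wins it.

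We write $\Win$ for Controller's winning region. She has one positional strategy that wins from all of $\Win$~\cite{EJ99}, and to \emph{solve} the game is to find $\Win$ and such a strategy. By determinacy, $V\setminus\Win$ is the winning region of the Streett player. For $Z\subseteq V$, the set $\Pre(Z)$ consists of Controller's vertices with a successor in $Z$ and Environment's vertices with all successors in $Z$.

\paragraph*{The Tree of Orders.}
The nodes of the tree $\Tc$ are the sequences of distinct colours. The root is the empty sequence $\varepsilon$, and the children of $t$ are the sequences $tc$. The \emph{height} of $t$ is $k-|t|$. There are $k!/h!$ nodes of height $h$, and each has fewer than $3h!$ descendants, itself included.

\paragraph*{Contexts.}
A \emph{context} is a pair $(Y,U)$ with $Y\subseteq U\subseteq V$. It stands for the game in which reaching $Y$ wins for Controller and leaving $U$ loses. For a context $(Y,X)$ and a colour $c$, put
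\[
\gamma_c(Y,X)=Y\cup\bigl(X\cap G_c\cap\Pre(X)\bigr).
\]

\section{Colourful Decompositions over a Set of Orders}\label{sec:decomp}

In this section, we describe what Controller wins when she may use only a set $S\subseteq\Tc$ of nodes. For $S=\Tc$, the operators below are a form of the fixpoint of Piterman and Pnueli~\cite{PP06}, and the decompositions are a form of those in~\cite{KK91,MST24}.

\paragraph*{Two Operators.}
For a context $(Y,U)$, we define two sets by induction on the height of the node.
\begin{itemize}
\item $W^S_t(Y,U)$ is the least $Z$ with $Y\subseteq Z\subseteq U$ such that $U\cap\Pre(Z)\subseteq Z$ and $N^S_s(Z,U)\subseteq Z$ for every child $s\in S$ of $t$.
\item For $s=tc$, the set $N^S_s(Y,U)$ is the greatest $X$ such that
\begin{equation}\label{eq:N}
Y\subseteq X\subseteq Y\cup(U\setminus B_c)\qquad\text{and}\qquad W^S_s(\gamma_c(Y,X),X)=X.
\end{equation}
\end{itemize}
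Both sets exist and are monotone in $Y$, $U$ and $S$. Indeed, the first is the least fixpoint of a monotone map. The sets satisfying~\eqref{eq:N} include $Y$ and are closed under union. If $X$ is one of them, then $X\cup Y'$ satisfies~\eqref{eq:N} for any larger $Y',U',S'$.

By definition, $W^S_t(Z,U)=Z$ for $Z=W^S_t(Y,U)$. To compute $N^S_s(Y,U)$, start from $X=Y\cup(U\setminus B_c)$ and replace $X$ by $W^S_s(\gamma_c(Y,X),X)$ until it stops shrinking. This takes at most $n+1$ evaluations of $W^S_s$.

\paragraph*{Decompositions.}
A \emph{$t$-decomposition} from $Y$ to $Z$ in $S$ is a chain $Y=Z_0\subsetneq Z_1\subsetneq\dots\subsetneq Z_r=Z$, with $r\ge0$, in which each step is of one of two kinds.
\begin{itemize}
\item A \emph{vertex step} has $Z_a=Z_{a-1}\cup\{v\}$ with $v\in\Pre(Z_{a-1})$.
\item A \emph{colour step} names a child $s=tc\in S$ such that $Z_a\setminus Z_{a-1}$ avoids $B_c$. It comes with an $s$-decomposition from $\gamma_c(Z_{a-1},Z_a)$ to $Z_a$ in $S$.
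\end{itemize}

\begin{theorem}\label{thm:decomp}
\begin{enumerate}
\item $W^S_t(Y,U)$ is the greatest $Z\subseteq U$ for which there is a $t$-decomposition from $Y$ to $Z$ in $S$.
\item $W^\Tc_\varepsilon(\emptyset,V)=\Win$.
\item There are at most $n$ leaves of $\Tc$ such that $W^{S}_\varepsilon(\emptyset,V)=\Win$ whenever $S$ contains these leaves and their ancestors.
\end{enumerate}
\end{theorem}

\paragraph*{Proof Sketch.}
The first item unfolds the fixpoints. The second follows by peeling strongly connected components off a positional winning strategy. The third holds because different steps of a chain add disjoint nonempty sets of vertices. Appendix~\ref{app:decomp} contains the full proof.

\section{A Lifting Algorithm in Quadratic Time}\label{sec:lifting}

In this section, we compute $W^S_t(Y,U)$ for a given set $S$, a node $t\in S$ of height $h$, and a context $(Y,U)$. We use the universal tree of~\cite{MST24}, restricted to $S$. The new point is that the number of edges no longer multiplies the size of the tree. For this we adapt the counters that Bender, Fineman, Gilbert, and Tarjan~\cite{BFGT16} use for incremental topological ordering.

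\paragraph*{Positions.}
For a node $t'$ whose children in $S$ are $s_1,\dots,s_r$, let $L(t',0)$ be the empty word and, for $i\ge1$, let
\[
L(t',i)=L(t',i-1)\;\;{\circ}L(s_1,i)\cdots{\circ}L(s_r,i)\;\;{\bullet}\;\;L(t',i-1).
\]
The two outer factors are the \emph{flanks}. A factor ${\circ}L(s,i)$ with $s=t'c$ is a \emph{$c$-interval}, and its first letter is its \emph{head}. Let $L$ be the ordered set of positions of the word $L(t,\ell)$. Let $\bar L$ be $L$ with a least element $\bot$ and a greatest element $\top$ added.

For $1\le i<\ell$, an \emph{$i$-block} is a flank of an occurrence of some $L(t',i+1)$. The only $\ell$-block is $L$, the only $(\ell+1)$-block is $\bar L$, and there are no $0$-blocks. The $i$-blocks are disjoint, and for $i\le\ell$ each lies in an $(i+1)$-block. The \emph{$i$-cells} are the $i$-blocks and the singletons of the remaining elements of $\bar L$. Put $K=|S|\binom{\ell+h}{h}$.

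\begin{lemma}\label{lem:cells}
For $0\le i\le\ell$, there are $O(2^{\ell-i}K)$ many $i$-cells.
\end{lemma}

\paragraph*{Measures.}
Let $u\in U\setminus Y$ and $q\in\bar L$. A position $p\in L$ is \emph{valid} for $(u,q)$ if it lies in no $c$-interval with $u\in B_c$, and
\begin{itemize}
\item either $q<p$,
\item or $p$ is the head of a $c$-interval that contains $q$, and $u\in G_c$.
\end{itemize}
Let $f_u(q)$ be the least valid position, or $\top$ if there is none. Let $f_u$ be constantly $\bot$ for $u\in Y$ and constantly $\top$ for $u\notin U$. A position that is valid for $(u,q)$ stays valid when $q$ decreases, so $f_u$ is monotone.

For a map $x\colon V\to\bar L$, let $\bar x_u$ be the minimum of $x$ over the successors of $u$ if Controller owns $u$, and the maximum otherwise. We call $x$ a \emph{measure} if $x_u\ge f_u(\bar x_u)$ for all $u$.

\begin{lemma}\label{lem:sound}
If $x$ is a measure and $x_u\ne\top$, then $u\in W^S_t(Y,U)$.
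\end{lemma}

\begin{lemma}\label{lem:sparse}
There is a measure $x^*$ that differs from $\top$ on all of $W^S_t(Y,U)$ and is \emph{sparse}: every $i$-block contains fewer than $2^i$ of the $2n$ values $x^*_u,\bar x^*_u$, counted with multiplicity.
\end{lemma}

These three lemmas are proved in Appendix~\ref{app:lifting}. For the last one, we embed a decomposition by splitting at medians, as usual, but count each vertex once more for every predecessor whose minimum or maximum it attains.

\paragraph*{The Algorithm.}
We keep variables $x_u$ and $y_u$ for every vertex $u$. They start at $\bot$ and only increase, and they will remain lower bounds on $x^*_u$ and $\bar x^*_u$, their \emph{targets}. Every edge $u\to v$ has a \emph{low} and a \emph{high} variable. If Controller owns $u$, then $y_u$ is low and $x_v$ is high; otherwise $x_v$ is low and $y_u$ is high. In both cases the target of the low variable is at most that of the high one.

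An edge is \emph{pending}, \emph{tight} or \emph{slack}, and initially all are pending. We apply the following rules as long as one is applicable.
\begin{enumerate}
\item If $x_u<f_u(y_u)$, raise $x_u$ to $f_u(y_u)$.
\item \emph{Examine} a pending edge. If its high variable $z$ is below its low variable, raise $z$ to that value. Let $i$ be least such that an $i$-block $b$ contains both values, and let $\kappa$ be the $(i-1)$-cell containing $z$.
\begin{itemize}
\item If the values are equal, the edge becomes tight. It is pending again once either variable changes.
\item Otherwise it becomes slack, with \emph{alarm} $\min\kappa$. It is pending again once the low variable reaches the alarm.
\end{itemize}
Increment a counter indexed by $(z,i,\kappa)$. If the counter reaches $2^{i+1}$, raise $z$ to the first element after $b$.
\item If Controller owns $u$ and all edges leaving $u$ are slack, raise $y_u$ to the least of their alarms.
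\end{enumerate}
When an edge becomes slack, its low variable lies before $\kappa$. Otherwise $\kappa$ would contain two elements and be an $(i-1)$-block, against the choice of $i$. So a slack edge always satisfies $\text{low}<\text{alarm}\le\text{high}$.

\begin{lemma}\label{lem:invariant}
No variable ever exceeds its target. When no rule applies, $x$ is a measure.
\end{lemma}
\begin{proof}
An edge increments a given counter $(z,i,\kappa)$ at most twice. Indeed, after it becomes slack, its low variable is at least $\min\kappa$ at all later examinations. A later increment thus has both values in $\kappa$. Then $\kappa$ is a singleton, by the choice of $i$, and the edge becomes tight. After it becomes tight, $z$ lies beyond this singleton at all later examinations.

Suppose that a counter reaches $2^{i+1}$. Then at least $2^i$ distinct low variables of edges with high variable $z$ have been seen in $b$. Their targets are at least $\min b$ and at most the target of $z$. If the target of $z$ were in $b$, all these targets would be in $b$, contradicting sparsity. So the target of $z$ lies after $b$; in particular, $b\ne\bar L$.

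The other raises are safe as well. Rule~1 is safe because $f_u$ is monotone, and the first raise in Rule~2 because of the order of the two targets. In Rule~3, the alarm of $u\to v$ is at most $x_v\le x^*_v$, so the least alarm is at most $\bar x^*_u$.

At the end, no edge is pending, so $\text{low}\le\text{high}$ on every edge. Every vertex of Controller has a tight outgoing edge. Hence $y_u\ge\bar x_u$ for all $u$, and $x_u\ge f_u(y_u)\ge f_u(\bar x_u)$.\qed
\end{proof}

\paragraph*{Runtime.}
A counter $(z,i,\kappa)$ is incremented at most $2^{i+1}$ times, after which $z$ has left $\kappa$. By Lemma~\ref{lem:cells}, the number of examinations is at most
\[
2n\sum_{i=1}^{\ell+1}2^{i+1}\cdot O(2^{\ell-i+1}K)=O(n^2\ell K).
\]
There are at most $2n|\bar L|=O(n^2K)$ raises. Each variable stores the slack edges of which it is the low variable in a heap ordered by alarm. It also stores a list of its tight edges, and the $\ell+1$ counters of its current cells. Each vertex of Controller counts its outgoing edges that are not slack.

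We name a position by its path through the recursion, a word of at most $\ell+k+1$ symbols. Its blocks, cells and intervals are read off the prefixes of this word. To find $f_u(q)$, we test the at most $k$ heads of intervals containing $q$. We also find the first position after $q$ that lies in no interval of a colour bad for $u$, by repeatedly jumping over the outermost such interval. Each jump lands on the next sibling interval or on a $\bullet$, so $k$ jumps suffice. Thus every operation takes time $\Ot(1)$.

\begin{theorem}\label{thm:quadratic}
For $t\in S$ of height $h$, the set $W^S_t(Y,U)$ can be computed deterministically in time $\Ot\bigl(n^2|S|\binom{\ell+h}{h}\bigr)$. For $W^S_\varepsilon(\emptyset,V)$, we also obtain a positional strategy that wins from this set. In particular, Rabin games can be solved in time
\[
\Ot\left(n^2\,k!\binom{\lceil\log n\rceil+k}{k}\right)
\]
and space $\Ot(m)$.
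\end{theorem}
\begin{proof}
The algorithm ends with a measure $x\le x^*$. By Lemmas~\ref{lem:sound} and~\ref{lem:sparse}, the set we want is $\{u:x_u\ne\top\}$. For the strategy, let Controller move to a successor of least value. The map $x$ is still a measure after her other edges are deleted, so the strategy wins by Lemma~\ref{lem:sound} and Theorem~\ref{thm:decomp} for the smaller game. Finally, take $S=\Tc$, which need not be stored, and use $\ell\le\lceil\log n\rceil+2$.\qed
\end{proof}

\section{Sampling the Tree of Orders}\label{sec:sampling}

In this section, we prove the main theorem. Put $h_0=9216\,\ell$. Since
\begin{equation}\label{eq:binom}
\binom{\ell+h_0}{\ell}\le(9217e)^\ell=O(n^{14.7}),
\end{equation}
Theorem~\ref{thm:quadratic} already gives the result for $k\le h_0$. We assume $k>h_0$ from now on.

A \emph{cut node} is a node of height $h_0$. The \emph{altitude} of a node of height $h\ge h_0$ is $h-h_0$. Every cut node carries a positive weight, and the weight $w(t)$ of a node above the cut is the total weight of the cut nodes below it. For a child $s$ of $t$, put $w(s|t)=w(s)/w(t)$.

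Our main subroutine is a \emph{pass}. It returns a subset of $\Win$ and \emph{marks} some cut nodes. We will show that Controller cannot win more than this subset without a marked node, and that the marked weight is likely to be small. The weights change only between passes.

\paragraph*{Samples.}
For a node $t$ on or above the cut and an \emph{effort} $j\ge0$, a \emph{$(t,j)$-sample} is a random set of nodes, drawn as follows. If $t$ is a cut node, the sample consists of $t$ and all its descendants. Otherwise, for every $i\in\{0,\dots,j\}$ we make $3\ell\cdot4^i$ independent \emph{draws at scale $i$}. Such a draw picks a child $s$ with probability $w(s|t)$ and then takes an $(s,j-i)$-sample. The sample consists of $t$ and all the sets drawn.

Thus rarer children are explored with less effort. This way of dividing a budget between scales is due to Levin (see~\cite{Gol14}). At altitude $d$, a sample has at most
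\begin{equation}\label{eq:size}
3h_0!\,(9\ell)^d\,8^j
\end{equation}
nodes, counted with repetitions. This follows by induction from $1+3\ell\sum_{i\le j}4^i8^{j-i}\le9\ell\cdot8^j$.

\paragraph*{Votes.}
Let $P_{s,j}(v;Y,U)$ be the probability that $v\in N^S_s(Y,U)$ for an $(s,j)$-sample $S$. The call $\Vote(s,j,Y,U)$ takes $M$ fresh $(s,j)$-samples $S$ and returns the vertices that lie in $N^S_s(Y,U)$ for at least $3M/8$ of them. We choose $M\ge1$ later. A vote is \emph{accurate} if it returns every $v$ with $P_{s,j}(v;Y,U)\ge1/2$ and no $v$ with $P_{s,j}(v;Y,U)<1/4$. By Hoeffding's inequality, a vote is inaccurate with probability at most $ne^{-M/32}$, whatever happened before it.

\paragraph*{A Pass.}
The greatest effort given to a node of altitude $d$ is
\[
J_d=J_0+3d,\qquad\text{where }J_0=\lceil\log(2kn^2)\rceil.
\]
Algorithm~\ref{alg:pass} defines a pass. The procedure $\Close$ imitates $W_t$, but accepts a vertex only if children of sufficient weight vote for it. The procedure $\Sweep$ tries to certify that no child of $t$ adds anything to $Y$. It runs the shrinking iteration for $N_s$ with $\Close$ in place of $W_s$, and certifies each step recursively. When the iteration gets stuck, it lowers the effort. When no effort is left, it gives up and marks.

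\begin{algorithm}[t]
\caption{One pass}\label{alg:pass}
\begin{algorithmic}[1]
\State $Y\gets\Close(\varepsilon,J_{k-h_0},\emptyset,V)$; \ $\Sweep(\varepsilon,Y,V)$; \ \Return $Y$
\Statex
\Procedure{Close}{$t,j,Y,U$}
  \If{$t$ is a cut node} \Return $W^\Tc_t(Y,U)$ \EndIf
  \State $Z'\gets Y$
  \Repeat
    \State $Z\gets Z'$; \ $Z'\gets Z\cup(U\cap\Pre(Z))$
    \For{$i=0,\dots,j$}
      \State $Q_s\gets\Vote(s,j-i,Z,U)$ for every child $s$ of $t$
      \State add to $Z'$ every $v$ with $\sum_{s:\,v\in Q_s}w(s|t)\ge4^{-i}$\label{line:add}
    \EndFor
  \Until{$Z'=Z$}
  \State \Return $Z$
\EndProcedure
\Statex
\Procedure{Sweep}{$t,Y,U$}
  \If{$t$ is a cut node} \Return \EndIf
  \For{every child $s=tc$ of $t$, of altitude $d$}
    \State $X\gets Y\cup(U\setminus B_c)$
    \For{$j=J_d,J_d-1,\dots,0$}
      \Loop
        \State $X'\gets\Close(s,j,\gamma_c(Y,X),X)$
        \If{$X'=X$} leave the inner loop \EndIf
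        \State $\Sweep(s,X',X)$; \ $X\gets X'$
      \EndLoop
    \EndFor
    \If{$X\ne Y$} mark all cut nodes at or below $s$\label{line:mark} \EndIf
  \EndFor
\EndProcedure
\end{algorithmic}
\end{algorithm}

In every call $\Sweep(t,Y,U)$, the set $Y$ has just been returned by a call of $\Close$ with the same $t$ and $U$. The \emph{effort} of the call of $\Sweep$ is the effort $j$ of that call.

\begin{lemma}\label{lem:marks}
Let a pass return $Y_0$, and let $S$ consist of the root, the cut nodes that the pass leaves unmarked, and their ancestors and descendants. Whatever the random choices,
\[
W^S_\varepsilon(\emptyset,V)\subseteq Y_0\subseteq\Win.
\]
\end{lemma}
\begin{proof}
The call of $\Close$ at the root adds only vertices of $\Pre(Z)$, or of $N^{S'}_s(Z,V)$ for some sample $S'$. So $Y_0\subseteq W^\Tc_\varepsilon(\emptyset,V)=\Win$.

For the first inclusion, it suffices to show that $W^S_t(Y,U)=Y$ for every call $\Sweep(t,Y,U)$ with $t\in S$. We use induction on the altitude. At a cut node, $Y$ is a value of $W^\Tc_t(\cdot,U)$, and the claim follows.

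Above the cut, $\Close$ ensures that $U\cap\Pre(Y)\subseteq Y$. Let $s=tc\in S$ and $X^*=N^S_s(Y,U)$. Initially $X^*\subseteq X$. This inclusion survives the step from $X$ to $X'$, because $\gamma_c(Y,X^*)\subseteq\gamma_c(Y,X)\subseteq X'$ and hence
\[
X^*=W^S_s(\gamma_c(Y,X^*),X^*)\subseteq W^S_s(X',X)=X'.
\]
The last equality is the induction hypothesis. Since $s\in S$, line~\ref{line:mark} marks nothing for $s$, so $X$ ends at $Y$. Thus $X^*=Y$, as required.\qed
\end{proof}

The next lemma links consecutive levels. It says that when the iteration gets stuck at a child, a single sample of that child is likely to reveal it.

\begin{lemma}\label{lem:detect}
Let $s=tc$ and $Y\subseteq X\subseteq Y\cup(U\setminus B_c)$. Suppose that a run of $\Close(s,j,\gamma_c(Y,X),X)$ with accurate votes returns $X$. Then $P_{s,j}(v;Y,U)\ge1/2$ for every $v\in X$.
\end{lemma}
\begin{proof}
Fix the run, and let $S$ be a fresh $(s,j)$-sample. Put $Z^*=W^S_s(\gamma_c(Y,X),X)$. We show that $Z^*=X$ with probability at least $1/2$. In that event $X$ satisfies~\eqref{eq:N}, so $X\subseteq N^S_s(Y,U)$. If $s$ is a cut node, then $Z^*=X$ always.

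Otherwise, consider a vertex $v$ that the run adds in line~\ref{line:add}, at scale $i$ and with current set $Z$. Children $s'$ of total relative weight at least $4^{-i}$ have $P_{s',j-i}(v;Z,X)\ge1/4$. So each draw of $S$ at scale $i$ yields a child $s'$ and a set $S'$ with $v\in N^{S'}_{s'}(Z,X)$ with probability at least $4^{-i}/4$. All these draws fail with probability at most
\[
e^{-3\ell/4}\le2^{-\ell}<1/(2n).
\]
Hence, with probability at least $1/2$, every such vertex has a successful draw.

In that event, the current set of the run stays inside $Z^*$. Indeed, if $Z\subseteq Z^*$, then $X\cap\Pre(Z)\subseteq Z^*$, and a vertex added in line~\ref{line:add} lies in
\[
N^{S'}_{s'}(Z,X)\subseteq N^S_{s'}(Z^*,X)\subseteq Z^*.
\]
The run ends with $X$, so $Z^*=X$.\qed
\end{proof}

\begin{lemma}\label{lem:light}
If all votes of a pass are accurate, the marked cut nodes have total weight at most $w(\varepsilon)/(2n)$.
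\end{lemma}
\begin{proof}
When line~\ref{line:mark} marks nodes, we \emph{blame} them on every vertex of $X\setminus Y$. Fix a vertex $v$, and put $\delta=2^{-J_0}$. A call $\Sweep(t,Y,U)$, together with its nested calls, can blame nodes on $v$ only if $v\in U\setminus Y$. We claim that such a call, of effort $j$ at altitude $d$, blames on $v$ at most a fraction
\begin{equation}\label{eq:blame}
5^d\,2^{-j}+d\delta
\end{equation}
of $w(t)$. For $d=0$, nothing is blamed.

Let $d\ge1$. Children $tc$ with $v\in B_c$ contribute nothing, and we omit them below. For any other child $s$, let $j_s$ be the effort at which $v$ leaves $X$, and let $j_s=-1$ if it never does. If $j_s\ge0$, exactly one call $\Sweep(s,X',X)$ has $v\in X\setminus X'$, and its effort is $j_s$. By induction, the fraction of $w(s)$ blamed on $v$ is at most $5^{d-1}2^{-j_s}+(d-1)\delta$. The same bound holds for $j_s=-1$, since it then exceeds $1$.

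Now let $0\le i\le j$, and consider the children with $j_s=j-i-1$ and $j_s<J_{d-1}$. For each of them, the inner loop of effort $j-i$ stopped with $v\in X$. Lemma~\ref{lem:detect} gives $P_{s,j-i}(v;Y,U)\ge1/2$. The last round of the call of $\Close$ that returned $Y$ had $Z=Y$, so all these children voted for $v$ at scale $i$ in that round. As $v$ was not added, their total relative weight is less than $4^{-i}$.

Every remaining child has $j_s=J_{d-1}$ or $j_s\ge j$. Therefore
\[
\sum_s w(s|t)\,2^{-j_s}\le2^{-J_{d-1}}+2^{-j}+\sum_{i=0}^{j}4^{-i}\,2^{-(j-i-1)}\le2^{-J_{d-1}}+5\cdot2^{-j}.
\]
Since $5^{d-1}2^{-J_{d-1}}\le\delta$, the claim~\eqref{eq:blame} follows.

At the root, $j=J_d$ and $d<k$, so~\eqref{eq:blame} is at most $k\delta\le1/(2n^2)$. Every marked node is blamed on some vertex, and summing over $v$ finishes the proof.\qed
\end{proof}

\paragraph*{Runtime.}
We now bound the cost of a pass, for weights that are integers of $\Ot(n)$ bits.

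\begin{lemma}\label{lem:cost}
For a suitable $M=O(k\log k+\log n)$, all votes of a pass are accurate with probability at least $1/2$, and a pass takes expected time $\Ot(k!\,n^{25.7})$.
\end{lemma}
\begin{proof}
The sets $U\setminus Y$ of the calls $\Sweep(t,Y,U)$ at a fixed node $t$ are disjoint, by induction from the root. Below the root they are nonempty, so each node has at most $n$ such calls. A call of $\Close$ at a child $s$ either causes a call of $\Sweep$ at $s$ or ends an inner loop. Hence each node has $\Ot(n)$ calls of $\Close$, each with at most $n+1$ rounds, and it requests $\Ot(n^2)$ votes. This bound does not depend on the outcomes of the votes. The pass thus has $\Ot(k!\,n^2)$ votes, and a union bound gives the claim about $M$.

Consider a node of altitude $d$. By~\eqref{eq:size}, its votes use samples of at most $3h_0!(9\ell)^d8^{J_d}$ nodes. We evaluate $N$ on each sample by at most $n+1$ uses of Theorem~\ref{thm:quadratic}. This dominates the expected cost of drawing the sample and the arithmetic on weights. So the node costs
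\[
\Ot\left(n^5\cdot h_0!\,(9\ell)^d\,8^{J_d}\binom{\ell+h_0+d}{\ell}\right).
\]
The bound also covers the exact evaluations at a cut node.

We have $8^{J_d}=2^{9d}\,8^{J_0}$, and $\binom{\ell+h_0+d}{\ell}\le2^d\binom{\ell+h_0}{\ell}$ because $h_0\ge\ell$. The number of nodes of altitude $d$ is $k!/(h_0+d)!\le k!/(h_0!\,h_0^d)$. Since $9\ell\cdot2^9\cdot2=h_0$, all factors that depend on $d$ cancel, and these nodes together cost
\[
\Ot\left(k!\,n^5\,8^{J_0}\binom{\ell+h_0}{\ell}\right).
\]
Finally, use $8^{J_0}=\Ot(n^6)$ and~\eqref{eq:binom}, and sum over the at most $k$ altitudes.\qed
\end{proof}

It remains to combine the passes by Clarkson's reweighting~\cite{Cla95}.

\begin{theorem}\label{thm:main}
There is a randomised algorithm that solves every Rabin game with $n$ vertices and $k$ colours, is always correct, and runs in expected time $k!\cdot k^{O(1)}n^{27}$.
\end{theorem}
\begin{proof}
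Give every cut node weight $1$, and run passes repeatedly. Call a pass \emph{light} if the weight it marks is at most $w(\varepsilon)/(2n)$. After a light pass, double the weights of the nodes it marked; ignore any other pass. Stop after $r=\lceil6n\ln k!\rceil$ light passes, and output the largest set that they returned.

The weights have $\Ot(n)$ bits. By Lemmas~\ref{lem:light} and~\ref{lem:cost}, each pass is light with probability at least $1/2$. So the expected number of passes is at most $2r=\Ot(n)$, which gives the time bound.

By Lemma~\ref{lem:marks}, every returned set is contained in $\Win$. Suppose that no light pass returns $\Win$. The leaves of Theorem~\ref{thm:decomp}(3) lie below at most $n$ cut nodes. By Lemma~\ref{lem:marks}, each light pass marks one of these nodes, so one of them ends with weight at least $2^{r/n}$. The total weight starts at no more than $k!$ and grows by a factor of at most $1+1/(2n)$ in each light pass. Hence
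\[
2^{r/n}\le k!\,e^{r/(2n)}.
\]
As $\ln2-1/2>1/6$, this gives $r<6n\ln k!$, a contradiction.

To find a strategy, take a pass that returned $\Win$. For each vertex added by a vote in the call of $\Close$ at the root, keep one sample that supported it. Let $S$ be the union of these at most $n$ samples and the root. Then $W^S_\varepsilon(\emptyset,V)=\Win$, and Theorem~\ref{thm:quadratic} provides a positional winning strategy within the time bound.\qed
\end{proof}

\section{A Lower Bound from Circuit Satisfiability}\label{sec:lower}

In this section, we show why the factor $k!$ is unlikely to be improved. The game below is that of Casares et al.~\cite{CPPST24} for formulas over comparisons. We apply it to circuits, which can extract all $\lfloor\log k!\rfloor$ bits of a permutation.

\begin{theorem}\label{thm:lower}
Let a Boolean circuit have $q$ inputs and $g$ gates of fan-in at most two, and let $k\ge2$ satisfy $k!\ge2^q$. In time polynomial in $g$ and $k$, one can construct a Rabin game with $k$ colours and $O(g)+k^{O(1)}$ vertices, in which Controller wins from a given vertex if and only if the circuit is satisfiable.
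\end{theorem}
\begin{proof}
The map that sends a linear order $\prec$ of the colours to
\[
\sum_{b=1}^k(b-1)!\cdot\bigl|\{a<b:a\prec b\}\bigr|
\]
is a bijection onto $\{0,\dots,k!-1\}$. A circuit of size $k^{O(1)}$ computes it from the bits $[a\prec b]$, for $a\ne b$. Feed the lowest $q$ bits of the result into the given circuit. Push all negations to the inputs, which at most doubles the size, and replace $\neg[a\prec b]$ by $[b\prec a]$. Express constants by $[1\prec2]\vee[2\prec1]$ and $[1\prec2]\wedge[2\prec1]$. We obtain a monotone circuit $D$ that is true on some order if and only if the given circuit is satisfiable.

The vertices of the game are the gates and inputs of $D$. Edges lead from each gate to its arguments, and from each input to the output gate, where the game starts. Controller owns exactly the $\vee$-gates. The input $[a\prec b]$ belongs to $B_a$ and to $G_b$.

If $D$ is true on an order $\prec$, Controller can keep the token on true vertices. Among the colours mentioned by inputs visited infinitely often, the $\prec$-greatest wins the play.

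Conversely, fix a positional winning strategy, and consider the inputs reachable under it. Suppose that their comparisons contain a cycle. Then Environment can visit exactly the inputs of this cycle, in turn and forever, and every colour that is good on the play is also bad. So the comparisons are acyclic and extend to a linear order. By induction along $D$, every reachable gate is true on this order.\qed
\end{proof}

For $q\ge1$, the least admissible $k$ satisfies $k!\le k2^q$ and $\sqrt q\le k\le q+1$. Solving Rabin games in time $k!\,k^{-\omega(1)}n^{O(1)}$ would therefore decide satisfiability of circuits with $g\ge q$ gates in time $2^q\,q^{-\omega(1)}g^{O(1)}$. For a deterministic algorithm, this would imply $\mathrm{NEXP}\not\subseteq\mathrm{P/poly}$, by a theorem of Williams~\cite{Wil13}. Likewise, time $(k!)^{1-\eta}n^{O(1)}$ for a fixed $0<\eta<1$ would give time $2^{(1-\eta)q}g^{O(1)}$ for circuits.

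\section{Conclusions, Discussion and Future Work}

We have shown that Rabin games can be solved in expected time $k!$ times a polynomial, which is the cost of trying each order of the colours once. The lower bound for colourful universal trees does not apply, because above the cut we build such trees only over samples. A further superpolynomial improvement would be a new algorithm for circuit satisfiability.

Theorem~\ref{thm:main} does not retain all the advantages of~\cite{MST24}. It uses randomness, and it stores a weight for every cut node, which takes exponential space. We do not know whether time $k!\cdot(nk)^{O(1)}$ can be achieved deterministically, or in polynomial space. We have also made no attempt to optimise the exponent $27$ or the height of the cut, and the algorithm is of theoretical interest only.

For few colours, Theorem~\ref{thm:quadratic} is the relevant result. For fixed $k$, it is optimal on dense arenas up to logarithmic factors. On sparse arenas, one would like to replace $n^2$ by $m$, but as far as we know this is open already for B\"uchi games.

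\begin{thebibliography}{99}
\bibitem{BFGT16} Bender, M.A., Fineman, J.T., Gilbert, S., Tarjan, R.E.: A new approach to incremental cycle detection and related problems. ACM Trans. Algorithms 12(2) (2016)
\bibitem{CJKLS22} Calude, C.S., Jain, S., Khoussainov, B., Li, W., Stephan, F.: Deciding parity games in quasi-polynomial time. SIAM J. Comput. 51(2) (2022)
\bibitem{CPPST24} Casares, A., Pilipczuk, M., Pilipczuk, M., Souza, U.S., Thejaswini, K.S.: Simple and tight complexity lower bounds for solving Rabin games. In: SOSA, pp. 160--167 (2024)
\bibitem{CH14} Chatterjee, K., Henzinger, M.: Efficient and dynamic algorithms for alternating B\"uchi games and maximal end-component decomposition. J. ACM 61(3) (2014)
\bibitem{CHL17} Chatterjee, K., Henzinger, M., Loitzenbauer, V.: Improved algorithms for parity and Streett objectives. Log. Methods Comput. Sci. 13(3) (2017)
\bibitem{Cla95} Clarkson, K.L.: Las Vegas algorithms for linear and integer programming when the dimension is small. J. ACM 42(2) (1995)
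\bibitem{Com26} Comin, C.: Explicit strongly polynomial bounds for mean-payoff and parity games. arXiv:2612.09645 (2026)
\bibitem{DV26} Di Stasio, A., Vardi, M.Y.: Rabin games revisited. arXiv:2610.15495 (2026)
\bibitem{EJ99} Emerson, E.A., Jutla, C.S.: The complexity of tree automata and logics of programs. SIAM J. Comput. 29(1) (1999)
\bibitem{Gol14} Goldreich, O.: On multiple input problems in property testing. In: APPROX/RANDOM (2014)
\bibitem{HJP26} Hausmann, D., Jurdzi\'nski, M., Piterman, N.: Solving Streett and Emerson-Lei games with universal trees. arXiv:2608.16500 (2026)
\bibitem{JL17} Jurdzi\'nski, M., Lazi\'c, R.: Succinct progress measures for solving parity games. In: LICS (2017)
\bibitem{KK91} Klarlund, N., Kozen, D.: Rabin measures and their applications to fairness and automata theory. In: LICS (1991)
\bibitem{KPSXZ26} Kundu, M., Panolan, F., Saurabh, S., Xue, J., Zehavi, M.: After ETH: foundations of subexponential parameterized algorithms. arXiv:2612.03668 (2026)
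\bibitem{LKX25} Liang, Z., Khoussainov, B., Xiao, M.: Deciding regular games: a playground for exponential time algorithms. In: MFCS (2025)
\bibitem{MST24} Majumdar, R., Sa\u{g}lam, I., Thejaswini, K.S.: Rabin games and colourful universal trees. In: TACAS, LNCS 14572, pp. 213--231 (2024). arXiv:2401.07548
\bibitem{PP06} Piterman, N., Pnueli, A.: Faster solutions of Rabin and Streett games. In: LICS (2006)
\bibitem{PR89} Pnueli, A., Rosner, R.: On the synthesis of a reactive module. In: POPL (1989)
\bibitem{Rab69} Rabin, M.O.: Decidability of second-order theories and automata on infinite trees. Trans. Amer. Math. Soc. 141 (1969)
\bibitem{Wil13} Williams, R.: Improving exhaustive search implies superpolynomial lower bounds. SIAM J. Comput. 42(3) (2013)
\end{thebibliography}

\appendix
\section{Appendix for Section~\ref{sec:decomp}}\label{app:decomp}

\begin{proof}[of Theorem~\ref{thm:decomp}]
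\emph{Item 1.} We use induction on the height of $t$. Put $W=W^S_t(Y,U)$, and consider a $t$-decomposition from $Y$ to a subset of $U$. If $Z_{a-1}\subseteq W$, then $Z_a\subseteq W$. This is clear for a vertex step. For a colour step with child $s$, the induction hypothesis shows that $Z_a$ satisfies~\eqref{eq:N} for the context $(Z_{a-1},U)$, so $Z_a\subseteq N^S_s(W,U)\subseteq W$.

Conversely, suppose that a decomposition has reached $Z\subsetneq W$. By the minimality of $W$, either some vertex of $U\cap\Pre(Z)$ lies outside $Z$, or $X=N^S_s(Z,U)\ne Z$ for a child $s\in S$. In the first case we append a vertex step. In the second, \eqref{eq:N} and the induction hypothesis provide a colour step to $X$. Eventually we reach $W$.

\smallskip
\emph{Item 2.} We first show that a $t$-decomposition from $Y$ to $Z$ gives a positional strategy under which every move from $Z\setminus Y$ stays in $Z$, and every play that remains in $Z\setminus Y$ is winning. At the vertex added by a vertex step, Controller forces a move into $Z_{a-1}$. In a colour step with colour $c$, she forces a move into $Z_a$ from $\gamma_c(Z_{a-1},Z_a)\setminus Z_{a-1}$, and elsewhere she follows the strategy of the nested decomposition.

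Along a play in $Z\setminus Y$, the index $a$ of the step containing the token never increases, and it decreases at vertex steps. So the play ends up in a single colour step, where it avoids $B_c$. If it visits $G_c$ infinitely often, then $c$ wins it. Otherwise it eventually avoids $\gamma_c(Z_{a-1},Z_a)$ and is winning by induction. With Item~1, this gives $W^\Tc_\varepsilon(\emptyset,V)\subseteq\Win$.

For the converse, fix a positional strategy that wins from $\Win$, and delete Controller's other edges. Let $Y\subseteq Z$. Suppose that all remaining edges from $Z\setminus Y$ end in $Z$, and that every infinite path inside $Z\setminus Y$ is won by a colour not in $t$. We claim that there is a $t$-decomposition from $Y$ to $Z$ in $\Tc$. The case $(t,Y,Z)=(\varepsilon,\emptyset,\Win)$ is what we need.

We use induction on $|Z\setminus Y|$, the empty case being trivial. Let $D$ be a bottom strongly connected component of the graph on $Z\setminus Y$, and put $Z_1=Y\cup D$. All edges from $D$ end in $Z_1$. If $D$ is a single vertex without a loop, it gives a vertex step from $Y$ to $Z_1$. Otherwise, a path inside $D$ that visits all of $D$ infinitely often is won by a colour $c$ not in $t$. Then $D$ avoids $B_c$ and meets $G_c$, and $\gamma_c(Y,Z_1)=Y\cup(D\cap G_c)$. Every infinite path inside $D\setminus G_c$ is won by a colour not in $tc$, so induction gives a colour step from $Y$ to $Z_1$. In both cases, induction also gives the rest of the chain, from $Z_1$ to $Z$.

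\smallskip
\emph{Item 3.} A $t$-decomposition that adds $r\ge1$ vertices uses only nodes on at most $r$ branches through $t$. Indeed, by induction a colour step that adds $r_a\ge1$ vertices uses at most $r_a$ branches, vertex steps use no child, and the steps add disjoint sets. Apply this to a decomposition from $\emptyset$ to $\Win$, and use Items~1 and~2.\qed
\end{proof}

\section{Appendix for Section~\ref{sec:lifting}}\label{app:lifting}

\begin{proof}[of Lemma~\ref{lem:cells}]
There are three $\ell$-cells, so let $i<\ell$. Fix a node $t'$ that lies $d$ levels below $t$. Let $F(a,d)$ count the occurrences in $L(t,i+a)$ of words $L(t',i')$ with $i'>i$. Then $F(0,d)=0$ and $F(a,0)=2^a-1$, and for $a,d\ge1$,
\[
F(a,d)=2F(a-1,d)+F(a,d-1).
\]
By induction, $F(a,d)\le2^a\binom{a+d}{d}$. Summing over $t'\in S$ gives at most $2^{\ell-i}K$ such occurrences in $L(t,\ell)$. Apart from $\{\bot\}$ and $\{\top\}$, every $i$-cell is a flank of one of these occurrences, its letter $\bullet$, or the head just before it.\qed
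\end{proof}

\begin{proof}[of Lemma~\ref{lem:sound}]
Replace every $x_u$ by $f_u(\bar x_u)$, simultaneously. No value increases. Afterwards, $x$ equals $\bot$ exactly on $Y$ and equals $\top$ outside $U$. Every value $x_u\in L$ is valid for $(u,\bar x_u)$, because $\bar x_u$ has not increased.

Consider an occurrence of $L(t',i)$. Let $A$ be the set of vertices whose values lie before it, and let $A'$ be the set of those whose values lie before it or in it. We show by induction on the length of the occurrence that $W^S_{t'}(A,A')=A'$. For the whole word, this proves the lemma.

The case $i=0$ is trivial. Otherwise, put $Z=W^S_{t'}(A,A')$ and go through the factors of $L(t',i)$ from left to right. Define $D$ and $D'$ for the current factor as we defined $A$ and $A'$. Assuming $D\subseteq Z$, we show that $D'\subseteq Z$.
\begin{itemize}
\item For a flank, induction gives $D'=W^S_{t'}(D,D')\subseteq W^S_{t'}(Z,A')=Z$.
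\item For the letter $\bullet$, validity gives $D'\setminus D\subseteq\Pre(D)$.
\item For a $c$-interval with child $s$, validity shows that $D'\setminus D$ avoids $B_c$. Let $H$ consist of $D$ and the vertices at the head. Each vertex at the head lies in $\Pre(D)$ or in $G_c\cap\Pre(D')$, so $H\subseteq W^S_s(\gamma_c(D,D'),D')$. By induction, $W^S_s(H,D')=D'$. Hence $W^S_s(\gamma_c(D,D'),D')=D'$, and $D'\subseteq N^S_s(D,D')\subseteq Z$.\qed
\end{itemize}
\end{proof}

\begin{proof}[of Lemma~\ref{lem:sparse}]
Take a $t$-decomposition from $Y$ to $Z=W^S_t(Y,U)$. List the vertices as follows: first $Y$, then $Z\setminus Y$ step by step, then $V\setminus Z$. Within a colour step, list its \emph{good vertices} $\gamma_c(Z_{a-1},Z_a)\setminus Z_{a-1}$ first, and then those of the nested decomposition, recursively. For every $u\in V$, let $\sigma(u)$ be the first successor of $u$ in this list if Controller owns $u$, and the last otherwise. Give each vertex $v$ the \emph{load} $1+|\sigma^{-1}(v)|$. The total load is $2n<2^\ell$.

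We place a $t'$-decomposition whose added vertices have load less than $2^i$ into $L(t',i)$. For $i=0$ there is nothing to place. For $i\ge1$, if its load is less than $2^{i-1}$, place it in the left flank. Otherwise, take the first step at which the cumulative load reaches $2^{i-1}$. The steps before it and the steps after it both have total load less than $2^{i-1}$, and we place them in the two flanks. If the step itself is a vertex step, its vertex goes to $\bullet$. If it is a colour step with child $s$, its good vertices go to the head of ${\circ}L(s,i)$ and its nested decomposition goes into $L(s,i)$.

Let $x^*$ be the resulting map, extended by $\bot$ on $Y$ and by $\top$ outside $Z$. It is nondecreasing along the list, so $\bar x^*_u=x^*_{\sigma(u)}$. The number of the $2n$ values in a block therefore equals the load placed in it. For an $i$-block this is less than $2^i$, so $x^*$ is sparse.

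Finally, let $u\in Z\setminus Y$. The intervals containing $x^*_u$ correspond to colour steps containing $u$, so none of their colours is bad for $u$. If $u$ is added by a vertex step, then $u\in\Pre(Z_{a-1})$, so $\bar x^*_u<x^*_u$. If $u$ is a good vertex of a colour step, then $u\in\Pre(Z_a)$, so $\bar x^*_u$ lies before or inside the interval headed by $x^*_u$. In both cases $x^*_u$ is valid for $(u,\bar x^*_u)$. The condition on the other vertices is immediate, so $x^*$ is a measure.\qed
\end{proof}

\end{document}
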